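\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{citedthm}{Theorem}
\renewcommand{\thecitedthm}{\Alph{citedthm}}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the sharp threshold\\ for the Ising perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Select each point $x$ of $\{-1,1\}^N$ independently with probability $p$, and intersect the half cubes $\{y : x\cdot y\geq \kappa\sqrt N\}$ over the selected points. Xu proved that the event that this intersection is empty has a sharp threshold, of relative width at most $(\log\log N)^{-1/10}$. We give a short and elementary proof of this theorem, which also improves the width to $N^{-1/7}$. When the half cubes are added one at a time, the Sauer--Shelah lemma shows that the last nonempty intersection is small, and the Efron--Stein inequality turns this into a variance bound for the number of half cubes needed.
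\end{abstract}

\section{Introduction}
Let $\Sigma_N=\{-1,1\}^N$ and fix $\kappa\in\R$. To each $x\in\Sigma_N$ we attach the half cube
\begin{equation}
H(x):=\{y\in\Sigma_N: x\cdot y\geq\kappa\sqrt N\}\,.
\end{equation}
Under $\P_p$, let $(\omega_x)_{x\in\Sigma_N}$ be independent Bernoulli variables of mean $p$. In {\it the Ising perceptron under Bernoulli disorder}, one studies the probability
\begin{equation}
F(p):=\P_p\Big(\bigcap_{x:\omega_x=1}H(x)=\varnothing\Big)\,.
\end{equation}
This is a polynomial in $p$, nondecreasing on $[0,1]$, with $F(0)=0$. For $N>\kappa^2$ we have $y\notin H(-y)$ for every $y$, so $F(1)=1$. Each $\theta\in(0,1)$ then determines a unique $p_N(\theta)\in(0,1)$ with $F(p_N(\theta))=\theta$. We prove the following.

\begin{thm}
\label{thm:main}
Fix $\kappa\in\R$. If $N$ is large enough, then every $\epsilon\in[N^{-1/7},1)$ satisfies
\begin{equation}
\label{eq:main}
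\frac{p_N(1-\epsilon)}{p_N(\epsilon)}\leq 1+N^{-1/7}\,.
\end{equation}
\end{thm}

The main theorem of Xu \cite[Theorem 1.1]{Xu} is this statement with the larger quantity $(\log\log N)^{-1/10}$ in both places where $N^{-1/7}$ appears, so it follows from Theorem \ref{thm:main}. We use without proof only Hoeffding's inequality and textbook facts about coin tossing, martingales and the Poisson process.

\subsection{Ising perceptron}
The model comes from the statistical physics of neural networks \cite{GD88}, and Krauth and M\'ezard \cite{KM89} predicted the location of its threshold. For $\kappa=0$, Kim and Roche \cite{KR98} and Talagrand \cite{Tal99b} showed that the critical number of half cubes has order $N$. For $\kappa=0$ and Gaussian disorder, Ding and Sun \cite{DS} and Huang \cite{Huang} proved lower and upper bounds matching the prediction, subject to numerical conditions. Shmalo \cite{Shmalo} has reported a computer-assisted verification of these conditions.

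We know of two earlier proofs of sharpness for general $\kappa$. Xu \cite{Xu} obtains boosting sets from Hatami's structure theorem \cite{H12}, and then imitates them with random half cubes using the symmetries of $\Sigma_N$. That proof also needs an extension of the lower bound of \cite{Tal99b} to all $\kappa$. Nakajima and Sun \cite{NS} treat a much wider class of models, and state their sharp threshold theorem without a rate. They prove concentration of a truncated free energy from tail bounds on the \emph{fraction} of a large set that survives one more constraint. For the present model such bounds are due to Talagrand \cite{Tal99a}, and they rest on Sudakov minoration and on concentration for suprema of random processes. There is also a short argument of Altschuler \cite{Alt}, which concerns a different threshold: the one in $\kappa$, for a fixed number of Gaussian constraints.

Our Lemma \ref{lem:large} is a weak relative of the estimates in \cite{Tal99a,NS}. It asks only that \emph{one} point of a large set survive, and for this reason it has a proof of a few lines. We do not use boolean analysis, Sudakov minoration, the free energy, or a linear lower bound on the capacity.

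\subsection{Concentration theorems for cover times}
\label{sec:general}
An intersection is empty when the complements cover the whole space, so our question belongs to the study of covering by i.i.d.\ random sets; see \cite{Aldous,FLM}. Let $\Sigma$ be a nonempty finite set. On a probability space $(\Omega,\mu)$, let $H_1,H_2,\dots$ be i.i.d.\ random subsets of $\Sigma$, and suppose that for some $\rho\in(0,1)$,
\begin{equation}
\label{eq:rho}
\mu(z\in H_1)\leq\rho\quad\text{for all }z\in\Sigma\,.
\end{equation}
We write $\E$ and $\Var$ for expectation and variance under $\mu$. Set
\begin{equation}
A_0:=\Sigma\,,\qquad A_m:=H_1\cap\dots\cap H_m\,,\qquad T:=\min\{m:A_m=\varnothing\}\,.
\end{equation}
A union bound gives
\begin{equation}
\label{eq:union}
\mu(A\cap A_m\neq\varnothing)\leq|A|\rho^m\quad\text{for all }A\subset\Sigma,\ m\geq0\,.
\end{equation}
In particular, $T$ has an exponential tail.

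\begin{defn}
The \emph{lifetime} $h(A)$ of a set $A\subset\Sigma$ is the expected number of steps needed to remove all its points:
\begin{equation}
h(A):=\E\big[\min\{m\geq0:A\cap A_m=\varnothing\}\big]=\sum_{m\geq0}\mu(A\cap A_m\neq\varnothing)\,.
\end{equation}
The \emph{terminal set} is the last nonempty intersection, $A_{T-1}$.
\end{defn}

The idea that the lifetime of the terminal set controls the fluctuations of $T$ is due to Aldous.

\begin{citedthm}[{\cite[Theorem 1]{Aldous}}]
\label{thm:aldous}
For an absolute constant $K$, we have $\Var T\leq K\,\E[T]\,\E[h(A_{T-1})]$.
\end{citedthm}

We will not use Theorem \ref{thm:aldous}. To keep the paper self-contained we work with the following variant, whose short proof is in Section \ref{sec:proof-var}.

\begin{proposition}
\label{prop:var}
$\Var T\leq 2\,\E\big[T\,h(A_{T-1})\big]$.
\end{proposition}

The proof applies the Efron--Stein inequality \cite{ES81} to the delay caused by omitting one set. Variance bounds for the analogue of $T$ in random $k$-SAT were recently obtained by Carenini \cite{Car} and by OpenAI \cite{OAI}; see also Gamarnik's exposition \cite{Gam}. The first two steps of our proof, \eqref{eq:ES} and \eqref{eq:square}, appear in that setting in \cite{OAI}.

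\section{Proof Outline}
Here we state the three estimates on the perceptron that we need. The first is proved at once, and the other two are proved after the main theorem.

Let $Y_1,Y_2,\dots$ be independent uniform points of $\Sigma_N$. We use the notation of Section \ref{sec:general} with $\Sigma=\Sigma_N$ and $H_j=H(Y_j)$. From now on $N$ is large in terms of $\kappa$, and $C$ denotes a constant which depends only on $\kappa$ and may change from line to line.

For each $z\in\Sigma_N$, the product $z\cdot Y_1$ is a sum of $N$ independent fair signs. Hence $\mu(z\in H_1)$ does not depend on $z$, and by the central limit theorem it converges to a limit smaller than $1$. Thus \eqref{eq:rho} holds with $\rho$ depending only on $\kappa$.

Our goal is to show that $\Var T$ is much smaller than $(\E T)^2$. In view of Proposition \ref{prop:var}, we want the lifetime of the terminal set to be much smaller than $\E T$.

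\subsection{Lifetime of the terminal set}
Small sets have short lifetimes.

\begin{lemma}
\label{lem:small}
Every nonempty $A\subset\Sigma_N$ satisfies $h(A)\leq C(1+\log|A|)$. Moreover, $\E[T^2]\leq CN^2$.
\end{lemma}
\begin{proof}
Let $m_0=\lceil\log|A|/\log(1/\rho)\rceil$. By \eqref{eq:union}, $\mu(A\cap A_{m_0+j}\neq\varnothing)\leq\rho^j$ for $j\geq0$, so $h(A)\leq m_0+(1-\rho)^{-1}$. For $A=\Sigma_N$ we have $m_0\leq CN$ and $\mu(T>m_0+j)\leq\rho^j$, which gives the second bound.
\end{proof}

The terminal set is removed entirely by a single half cube. The next lemma, which is the key step, shows that this rarely happens to a large set. Put
\begin{equation}
d:=\big\lceil3\sqrt{N\log N}\,\big\rceil\,.
\end{equation}

\begin{lemma}
\label{lem:large}
If $A\subset\Sigma_N$ has $|A|>N^d$ and $Y$ is uniform in $\Sigma_N$, then $\mu(A\cap H(Y)=\varnothing)\leq N^{-2}$.
\end{lemma}

\subsection{A rough bound on the capacity}
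By Lemma \ref{lem:small}, a set of size at most $N^d$ has lifetime at most $CN^{1/2}(\log N)^{3/2}$. A crude lower bound on $\E T$ is therefore enough.

\begin{lemma}
\label{lem:mean}
$\E T\geq N/(20\log N)$.
\end{lemma}

Lemmas \ref{lem:large} and \ref{lem:mean} are proved in Sections \ref{sec:proof-large} and \ref{sec:proof-mean}. In both proofs we exhibit a point and check that it lies in a half cube by the same estimate: if $S$ is a sum of $N$ independent $\{-1,1\}$-valued random variables, then
\begin{equation}
\label{eq:hoeffding}
\E S\geq3\sqrt{N\log N}\quad\implies\quad\mu(S<\kappa\sqrt N)\leq N^{-2}\,.
\end{equation}
As $\kappa\leq\sqrt{\log N}$, this follows from Hoeffding's inequality $\mu(S\leq\E S-t)\leq e^{-t^2/(2N)}$ \cite{Hoe} with $t=2\sqrt{N\log N}$.

\section{Proof of Theorem \ref{thm:main}}
We begin with the variance of $T$. Since $Y_m$ is independent of $A_{m-1}$, Lemma \ref{lem:large} gives, for $m\geq1$,
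\begin{equation*}
\mu\big(T=m,\ |A_{m-1}|>N^d\big)\leq N^{-2}\mu\big(|A_{m-1}|>N^d\big)\leq N^{-2}\mu(T\geq m)\,.
\end{equation*}
Multiply by $m$ and sum over $m$. As $\sum_{m\leq T}m\leq T^2$, Lemma \ref{lem:small} yields
\begin{equation}
\label{eq:terminal}
\E\big[T\,\ind_{\{|A_{T-1}|>N^d\}}\big]\leq N^{-2}\,\E[T^2]\leq C\,.
\end{equation}
Lemma \ref{lem:small} also gives $h(A_{T-1})\leq Cd\log N+CN\ind_{\{|A_{T-1}|>N^d\}}$. Writing $M:=\E T$, we conclude from Proposition \ref{prop:var} and \eqref{eq:terminal} that
\begin{equation}
\label{eq:varT}
\Var T\leq CMd\log N+CN\,.
\end{equation}

We now pass to $\P_p$ by Poissonization. Let $e_1,e_2,\dots$ be independent exponential variables of mean one, independent of $(Y_j)_{j\geq1}$, and let $Y_j$ arrive at time $e_1+\dots+e_j$. The intersection becomes empty at time $\Gamma:=e_1+\dots+e_T$. The numbers of arrivals by time $t$ at the different points of $\Sigma_N$ are independent Poisson variables of mean $t2^{-N}$. So by time $t$ each point has appeared independently with probability $\pi(t):=1-\exp(-t2^{-N})$, and
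\begin{equation}
\label{eq:poisson}
F(\pi(t))=\mu(\Gamma\leq t)\,.
\end{equation}
Given $T$, the mean and the variance of $\Gamma$ both equal $T$. Hence $\E\Gamma=M$ and $\Var\Gamma=M+\Var T$. By \eqref{eq:varT} and Lemma \ref{lem:mean},
\begin{equation}
\frac{\Var\Gamma}{M^2}\leq\frac{Cd\log N}{M}+\frac{CN}{M^2}\leq CN^{-1/2}(\log N)^{5/2}\,.
\end{equation}
Take $\delta:=N^{-1/7}/3$. Chebyshev's inequality gives
\begin{equation*}
\mu\big(|\Gamma-M|\geq\delta M\big)\leq CN^{-3/14}(\log N)^{5/2}<N^{-1/7}\leq\epsilon\,.
\end{equation*}
By \eqref{eq:poisson} and the monotonicity of $F$, it follows that $p_N(\epsilon)\geq\pi((1-\delta)M)$ and $p_N(1-\epsilon)\leq\pi((1+\delta)M)$. Since $\pi$ is concave and $\pi(0)=0$, the ratio $\pi(t)/t$ is nonincreasing. Using also $\delta\leq1/3$, we obtain
\begin{equation*}
\frac{p_N(1-\epsilon)}{p_N(\epsilon)}\leq\frac{\pi((1+\delta)M)}{\pi((1-\delta)M)}\leq\frac{1+\delta}{1-\delta}\leq1+3\delta\,,
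\end{equation*}
which is \eqref{eq:main}.\qed

\section{Proof of Lemma \ref{lem:large}}
\label{sec:proof-large}
Write $x=(x^1,\dots,x^N)$, and let $x^I=(x^\ell)_{\ell\in I}$ for $I\subset[N]:=\{1,\dots,N\}$. A set $A\subset\Sigma_N$ \emph{shatters} $I$ if every sign pattern on $I$ equals $x^I$ for some $x\in A$. We use the Sauer--Shelah lemma \cite{Sauer,Shelah} in Pajor's form \cite{Pajor}:
\begin{equation}
\label{eq:sauer}
\text{every nonempty $A\subset\Sigma_N$ shatters at least $|A|$ subsets of $[N]$.}
\end{equation}
We recall the usual proof, by induction on $|A|$. A singleton shatters $\varnothing$. If $|A|\geq2$, split $A$ into two nonempty parts $A_+$ and $A_-$ according to a coordinate $\ell$ that is not constant on $A$. A set $I$ shattered by either part does not contain $\ell$, and it is shattered by $A$. If $I$ is shattered by both parts, then $A$ shatters $I\cup\{\ell\}$ as well. So $A$ shatters at least $|A_+|+|A_-|$ sets, which proves \eqref{eq:sauer}.

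Now let $|A|>N^d$. At most $\sum_{j<d}N^j\leq N^d$ subsets of $[N]$ have fewer than $d$ elements, so $A$ shatters some $I$ with $|I|\geq d$. For each pattern $s\in\{-1,1\}^I$, fix a point $x_s\in A$ with $x_s^I=s$. Conditionally on $Y^I=s$, the products $x_s^\ell Y^\ell$ equal $1$ for $\ell\in I$ and are independent fair signs for $\ell\notin I$. Their sum $x_s\cdot Y$ has conditional mean $|I|\geq d$, so \eqref{eq:hoeffding} gives
\begin{equation*}
\mu\big(A\cap H(Y)=\varnothing\mid Y^I=s\big)\leq\mu\big(x_s\cdot Y<\kappa\sqrt N\mid Y^I=s\big)\leq N^{-2}\,.
\end{equation*}
Averaging over $s$ proves the lemma.\qed

\section{Proof of Lemma \ref{lem:mean}}
\label{sec:proof-mean}
We use the classical majority rule, also called the clipped Hebb rule (see e.g.\ \cite{FV98}). Let $m=2k+1$ be the largest odd integer not exceeding $N/(18\log N)$, and define $X\in\Sigma_N$ by
\begin{equation*}
X^\ell:=\operatorname{sign}(Y_1^\ell+\dots+Y_m^\ell)\,,\qquad\ell\in[N]\,.
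\end{equation*}
Fix $j\leq m$. The products $X^\ell Y_j^\ell$, $\ell\in[N]$, are independent. To find their mean, condition on the even integer $R=\sum_{i\leq m,\,i\neq j}Y_i^\ell$, which is independent of $Y_j^\ell$. If $R=0$, then $X^\ell Y_j^\ell=1$. Otherwise $X^\ell=\operatorname{sign}(R)$, and $X^\ell Y_j^\ell$ is a fair sign. Hence, by the standard bound on the central binomial coefficient,
\begin{equation*}
\E[X\cdot Y_j]=N\binom{2k}{k}4^{-k}\geq\frac{N}{2\sqrt k}\geq\frac{N}{\sqrt{2m}}\geq3\sqrt{N\log N}\,.
\end{equation*}
By \eqref{eq:hoeffding} and a union bound over $j\leq m$, we have $X\in A_m$ with probability at least $1-mN^{-2}\geq1-1/N$. Therefore $\E T\geq m(1-1/N)\geq N/(20\log N)$ for large $N$.\qed

\section{Proof of Proposition \ref{prop:var}}
\label{sec:proof-var}
For $i\geq1$, omit the set $H_i$ and keep the numbering of the others. That is, let
\begin{equation*}
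A_m^{(i)}:=\bigcap_{j\leq m,\,j\neq i}H_j\,,\qquad T_i:=\min\{m:A_m^{(i)}=\varnothing\}\,.
\end{equation*}
Then $T_i\geq T$, and $T_i$ is square integrable because $\mu(T_i>m)\leq|\Sigma|\rho^{m-1}$.

Let $\mathcal F_m=\sigma(H_1,\dots,H_m)$, with $\mathcal F_0$ trivial. The map $\Delta_i:Z\mapsto\E[Z\mid\mathcal F_i]-\E[Z\mid\mathcal F_{i-1}]$ is an orthogonal projection in $L^2(\mu)$. Since $T_i$ is a function of $(H_j)_{j\neq i}$, independence gives $\Delta_iT_i=0$. By the orthogonality of martingale increments, we get the Efron--Stein inequality in the form
\begin{equation}
\label{eq:ES}
\Var T=\sum_{i\geq1}\E\big[(\Delta_iT)^2\big]=\sum_{i\geq1}\E\big[(\Delta_i(T_i-T))^2\big]\leq\sum_{i\geq1}\E\big[(T_i-T)^2\big]\,.
\end{equation}
Every integer $D\geq0$ satisfies $D^2\leq2(1+\dots+D)$, so
\begin{equation}
\label{eq:square}
(T_i-T)^2\leq2\sum_{m\geq1}(T_i-m)\ind_{\{T\leq m<T_i\}}\,.
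\end{equation}

The event $\{T\leq m<T_i\}$ equals $\{A_m^{(i)}\neq\varnothing,\ A_m=\varnothing\}$. It belongs to $\mathcal F_m$, and it is empty if $m<i$. Suppose that $m\geq i$. On this event, $T_i-m$ is the number of the fresh sets $H_{m+1},H_{m+2},\dots$ needed to remove all points of $A_m^{(i)}$, so its conditional mean given $\mathcal F_m$ is $h(A_m^{(i)})$. Also, exchanging $H_i$ with $H_m$ shows that $(A_m^{(i)},A_m)$ has the same law as $(A_{m-1},A_m)$. Therefore
\begin{equation}
\label{eq:exchange}
\E\big[(T_i-m)\ind_{\{T\leq m<T_i\}}\big]
=\E\Big[h(A_m^{(i)})\ind_{\{A_m^{(i)}\neq\varnothing,\ A_m=\varnothing\}}\Big]
=\E\big[h(A_{m-1})\ind_{\{T=m\}}\big]\,.
\end{equation}
The right-hand side is the same for each of the $m$ indices $i\leq m$. From \eqref{eq:ES}, \eqref{eq:square} and \eqref{eq:exchange} we conclude that
\begin{equation*}
\Var T\leq2\sum_{m\geq1}m\,\E\big[h(A_{m-1})\ind_{\{T=m\}}\big]=2\,\E\big[T\,h(A_{T-1})\big]\,,
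\end{equation*}
as claimed.\qed

\small
\begin{thebibliography}{99}

\bibitem{Aldous}
D.~J. Aldous. Threshold limits for cover times. \emph{J. Theoret. Probab.}, 4:197--211, 1991.

\bibitem{Alt}
D.~J. Altschuler. Zero-one laws for random feasibility problems. arXiv:2309.13133, 2023.

\bibitem{Car}
G.~Carenini. Report TR26-229, \emph{Electronic Colloquium on Computational Complexity}, 2026.

\bibitem{DS}
J.~Ding and N.~Sun. Capacity lower bound for the Ising perceptron. In \emph{Proc. 51st STOC}, pages 816--827, 2019. arXiv:1809.07742.

\bibitem{ES81}
B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 9:586--596, 1981.

\bibitem{FLM}
V.~Falgas-Ravry, J.~Larsson, and K.~Markstr\"om. Speed and concentration of the covering time for structured coupon collectors. \emph{Adv. in Appl. Probab.}, 52, 2020. arXiv:1601.04455.

\bibitem{FV98}
S.~C. Fang and S.~S. Venkatesh. The capacity of majority rule. \emph{Random Structures Algorithms}, 12, 1998.

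\bibitem{Gam}
D.~Gamarnik. The satisfiability conjecture for random $k$-SAT formulas. Human-friendly exposition of the recent OpenAI resolution. arXiv:2611.10139, 2026.

\bibitem{GD88}
E.~Gardner and B.~Derrida. Optimal storage properties of neural network models. \emph{J. Phys. A}, 21:271--284, 1988.

\bibitem{H12}
H.~Hatami. A structure theorem for Boolean functions with small total influences. \emph{Ann. of Math.}, 176:509--533, 2012.

\bibitem{Hoe}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Huang}
B.~Huang. Capacity threshold for the Ising perceptron. arXiv:2404.18902, 2024.

\bibitem{KR98}
J.~H. Kim and J.~R. Roche. Covering cubes by random half cubes, with applications to binary neural networks. \emph{J. Comput. System Sci.}, 56:223--252, 1998.

\bibitem{KM89}
W.~Krauth and M.~M\'ezard. Storage capacity of memory networks with binary couplings. \emph{J. Physique}, 50:3057--3066, 1989.

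\bibitem{NS}
S.~Nakajima and N.~Sun. Sharp threshold sequence and universality for Ising perceptron models. In \emph{Proc. SODA}, 2023. arXiv:2204.03469.

\bibitem{OAI}
OpenAI. \emph{Variance of the random $k$-SAT hitting time} and \emph{Linear variance of the random 3-SAT hitting time}. Preprints, \url{https://github.com/openai/math}, 2026.

\bibitem{Pajor}
A.~Pajor. \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, Paris, 1985.

\bibitem{Sauer}
N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{Shelah}
S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{Shmalo}
Y.~Shmalo. The storage capacity of the Ising perceptron: verification of the outstanding numerical conditions. arXiv:2607.11010, 2026.

\bibitem{Tal99b}
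M.~Talagrand. Intersecting random half cubes. \emph{Random Structures Algorithms}, 15:436--449, 1999.

\bibitem{Tal99a}
M.~Talagrand. Self-averaging and the space of interactions in neural networks. \emph{Random Structures Algorithms}, 14:199--213, 1999.

\bibitem{Xu}
C.~Xu. Sharp threshold for the Ising perceptron model. arXiv:1905.05978, 2019. Published in \emph{Ann. Probab.}, 49, 2021.

\end{thebibliography}
\end{document}
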